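\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Vir}{\mathit{Vir}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gh}{{\textstyle\bigwedge}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\begin{center}
{\LARGE\bf A Homotopy for Moonshine Cohomology}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize
ABSTRACT. We give a short proof of the theorem of Lian and Zuckerman that
Moonshine cohomology is concentrated in degrees $0,1,2,3$. One explicit
homotopy removes the negative degrees, and transposition removes the degrees
above three. The proof needs no spectral sequence, no Kac determinant and no
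composition series. The same homotopy identifies the cohomology attached to a
hyperbolic lattice, in degrees one and two, with the space of physical states.
We also show that a boundedness condition, implicit in the original proof,
cannot be omitted.}
\end{quote}

\section{Introduction}

The theorem discussed in this paper grew out of three lines of work.

1) Frenkel, Lepowsky and Meurman \cite{FLM} built the Moonshine module $V$, a
vertex operator algebra of central charge 24. Borcherds \cite{Bor} obtained the
Monster Lie algebra from the physical states of its tensor product with a rank
two lattice vertex algebra.

2) Feigin \cite{Fe} introduced semi-infinite cohomology. Frenkel, Garland and
Zuckerman \cite{FGZ} proved a vanishing theorem for it, and Lian and Zuckerman
\cite{LZ91} proved a reduction theorem for tensor products with Verma modules.
Both results rest on spectral sequences (see the survey \cite{BMP}).

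3) Lian and Zuckerman \cite{LZ} attached to each conformal quantum operator
algebra (QOA) $O$ of central charge 2 its Moonshine cohomology $\MM^*(O)$,
which is the BRST cohomology of $V\otimes O$. Their main result
\cite[Theorem 5.2]{LZ} confines this cohomology, and its analogue for
$O$-modules, to degrees $0,1,2,3$.

The proof in \cite{LZ}, which is the only one we know of, breaks both tensor
factors into irreducible Virasoro modules. It uses the structure of Verma
modules at both central charges, a finite length statement, the reduction
theorem, and a separate computation for the product of the two vacuum modules.

Our purpose is to replace all of this by two arguments with leading terms and
a transposition. First, $V$ is induced from the subalgebra spanned by the
$L_n$ with $n\geq-1$, because certain explicit polynomials are algebraically
independent. Hence $L_{-2},L_{-3},\dots$ act on $V$, to leading order, as
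independent variables $x_2,x_3,\dots$. Second, the anticommutator of the BRST
differential with
\[
S=\sum_{n\geq2}b_{-n}\frac{\partial}{\partial x_n}
\]
is triangular, and its diagonal entries are positive in negative ghost number.
The other tensor factor contributes only below the diagonal, so its structure
never has to be examined. Vacuum modules and Verma modules are handled together.

One hypothesis needs comment. The proof in \cite{LZ} takes finitely generated
positive energy modules to have finite composition series with highest weight
factors. It thus assumes that each vector generates a submodule whose weights
are bounded below. We call this {\it local boundedness}. It holds for vertex
operator algebras, their ordinary modules, and all lattice vertex algebras.
It does not follow from the literal wording of the definitions in \cite{LZ},
and we show in section 5.2 that the theorem is false without it. We therefore
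state it explicitly.

Several ideas below are borrowed. Lemma \ref{homotopy} is a form of the
semi-infinite Shapiro lemma (compare \cite{Vo}, \cite[Proposition 5.1]{Dh}, and
the reduction theorem itself). The passage from a Poincar\'e--Birkhoff--Witt
(PBW) filtration to a Koszul complex is classical (see
\cite[section 4.1]{BMP}). Homotopies built from the leading part of the BRST
operator are familiar from the no-ghost theorem \cite{KO},
\cite[section 4.4]{Po}, \cite[Appendix B]{SGP}. Combining freeness with duality
is the strategy of \cite{FGZ}. The Virasoro structure of $V$ is also known, and
is usually deduced from the work of Feigin and Fuchs, as in \cite{HL}. Our
contribution is the route through the subalgebra $n\geq-1$, with direct proofs
of each step.

The paper is arranged as follows.

In section 2 we recall the BRST complex and its duality.

In section 3 we give the two arguments with leading terms.

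In section 4 we deduce the vanishing theorem. We also obtain its companion
\cite[Theorem 5.3]{LZ}, for a wider range of central charges. Only for
nonintegral central charge, which does not occur in Moonshine, do we quote
irreducibility theorems.

Section 5 is not needed for the vanishing theorem. There we apply the same
homotopy to hyperbolic lattices, and give the counterexample mentioned above.

\section{The BRST complex}

{\it Notations: A module is a complex $\Vir$-module with a central charge, in
which each vector is killed by $L_n$ for $n\gg0$. We write $\Vir_\pm$ for the
span of the $L_n$ with $\pm n>0$. A grading is a decomposition
$M=\bigoplus_{k\in\bR}M[k]$ with $L_nM[k]\subset M[k-n]$, and $k$ is called the
weight. If $L_0$ is diagonalizable, we grade by the real parts of its
eigenvalues. A graded module is bounded if $M[k]=0$ for $k\ll0$, and locally
bounded if it is a sum of bounded graded submodules. The $M[k]$ may be infinite
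dimensional. If $M$ is bounded, so is its restricted dual
$M^\#=\bigoplus M[k]^*$, on which $L_n$ acts as the transpose of $L_{-n}$.}

Let $L(\kappa,h)$ be the irreducible module of central charge $\kappa$ and
highest weight $h$. Its contravariant form identifies it with
$L(\kappa,h)^\#$. We call a module {\it unitarizable} if it is a direct sum of
modules $L(\kappa,h)$ having positive definite hermitean forms with
$L_n^\dagger=L_{-n}$. This forces $h\geq0$. The Moonshine module has such a form
\cite{FLM}, and is bounded with finite dimensional weight spaces. Taking
orthogonal complements shows that it is unitarizable.

Consider the Clifford algebra on generators $b_n,c_n$ ($n\in\bZ$), whose only
nonzero anticommutators are $b_nc_{-n}+c_{-n}b_n=1$. The ghost space $\gh$ is
its irreducible module generated by a vector $\one$ with
\[
b_n\one=0\quad(n\geq-1),\qquad c_n\one=0\quad(n\geq2).
\]
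The monomials in the remaining generators, applied to $\one$, form a basis.
Give $c_n$ ghost number $1$, give $b_n$ ghost number $-1$, and give both weight
$-n$. Let $D$ be the weight operator on $\gh$. Its eigenspaces $\gh[k]$ are
finite dimensional, and vanish unless $k$ is an integer $\geq-1$.

For a module $M$ of central charge 26, the BRST complex is
$C^*(M)=\gh\otimes M$, graded by ghost number. Its differential is the residue
of $c(z)L(z)\,+:\!b(z)c(z)\partial c(z)\!:$, namely
\begin{equation}\label{Q}
Q=\sum_{n\in\bZ}c_nL_{-n}+Q_{gh},\qquad
Q_{gh}=c_0D-\frac12\sum_{m,n\neq0}(m-n)\,c_{-m}c_{-n}b_{m+n}.
\end{equation}
The three factors in each cubic term anticommute, so no normal ordering is
needed, and the sums are finite on each vector. As usual $Q^2=0$
\cite{Fe,FGZ}. We abbreviate the cohomology
$H^{\frac\infty2+*}(\Vir,M)$ to $H^*(M)$. If $M$ is graded, then $Q$ preserves
total weight.

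\begin{lem}[compare \cite{FGZ}]\label{dual}
If $M$ is bounded, then $H^{3-p}(M^\#)[s]$ is the linear dual of $H^p(M)[s]$,
for each weight $s$.
\end{lem}
Proof: Let $b_n,c_n$ act on $\bigoplus\gh[k]^*$ as the transposes of
$b_{-n},c_{-n}$. The functional ``coefficient of $c_{-1}c_0c_1\one$'' satisfies
the defining relations of $\one$. Since $\gh$ is irreducible, we get a
nondegenerate bilinear form on $\gh$ with
\[
b_n^t=b_{-n},\qquad c_n^t=c_{-n},\qquad(\one,c_{-1}c_0c_1\one)=1.
\]
It pairs $\gh^p[k]$ with $\gh^{3-p}[k]$. As $M$ is bounded, the sum
$C^p(M)[s]=\bigoplus_k\gh^p[k]\otimes M[s-k]$ is finite, so its dual is
$C^{3-p}(M^\#)[s]$. In (\ref{Q}), transposition fixes $c_0D$ and takes every
other term to the term with opposite indices. Hence $Q^t=Q$. $\Box$

\section{Induced modules}

Let $I$ be a set of integers which is bounded below. Take commuting variables
$x_n$ for $n\in I$, each of degree one, and put $x_n=0$ for $n\notin I$.

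\begin{dfn}
A module $M$ is $I$-free on a vector space $W$ if it can be identified with the
space of polynomials $W[x_n:n\in I]$ in such a way that none of the operators
$L_{-n}-x_n$, $n\in\bZ$, raises the degree.
\end{dfn}

If $M$ is $I$-free on $W$ and $N$ is {\it any} module, then $M\otimes N$ is
$I$-free on $W\otimes N$, because operators on $N$ preserve the degree.

Let $\gh_I\subset\gh$ be the common kernel of the $c_n$, $n\in I$.

\begin{lem}\label{homotopy}
Let $M$ have central charge 26 and be $I$-free on $W$. Then $K=\gh_I\otimes W$
is a subcomplex of $C^*(M)$, and the inclusion is an isomorphism on cohomology.
\end{lem}
Proof: By (\ref{Q}), $Q=\sum_{n\in I}c_nx_n+Q'$, where $Q'$ does not raise the
degree in the $x_n$. Put $\partial_n=\partial/\partial x_n$ and
$S=\sum_{n\in I}b_{-n}\partial_n$. Then
\[
T:=QS+SQ=E+R,\qquad E=\sum_{n\in I}(x_n\partial_n+b_{-n}c_n),
\]
where $R=Q'S+SQ'$ strictly lowers the degree. Each $b_{-n}c_n$ multiplies a
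ghost monomial by 0 if $c_n$ kills it, and by 1 otherwise. So $E$ is
diagonalizable, preserves the degree, and has kernel $K$.

Now $K$ lies in polynomial degree zero, so $S$, $R$ and $T$ kill it. On
$C^*(M)/K$ the operator $E$ is invertible and $E^{-1}R$ is locally nilpotent, so
$T$ is invertible there. Hence $K=\ker T$, which is a subcomplex because $T$
commutes with $Q$. On the quotient complex, $T$ is both invertible and homotopic
to zero. The quotient is therefore acyclic. $\Box$

\subsection{Examples}

Suppose that the $L_{-n}$ with $n\notin I$, together with the center, span a
subalgebra $\mathfrak k$. {\it A module induced from a representation $W$ of
$\mathfrak k$ is $I$-free on $W$.} Indeed, the PBW theorem lets us identify
$L_{-n_1}\cdots L_{-n_d}w$ with $x_{n_1}\cdots x_{n_d}w$, for
$n_1\geq\dots\geq n_d$ in $I$. Reordering a product of generators changes it
only by shorter products. So, modulo degree $\leq d$, a further factor $L_{-n}$
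can be moved to its place in the monomial if $n\in I$, and onto $w$ if
$n\notin I$.

Next we recall Fock modules \cite{FLM,KR}. Let $\mathfrak h$ be a real vector
space with a nondegenerate symmetric form and dual bases $e_i,e^i$. For
$\gamma\in\mathfrak h$, let $F(\gamma)$ be the complex polynomial algebra in the
$e_i(-k)$, $k\geq1$. The Heisenberg operators act on it, with
$[a(m),a'(n)]=m\,a\cdot a'\,\delta_{m+n,0}$, $a(0)=a\cdot\gamma$, and $a(k)1=0$
for $k>0$. The formula
\begin{equation}\label{fock}
L_n=\frac12\sum_i\sum_{k\in\bZ}:\!e_i(k)e^i(n-k)\!:
\end{equation}
makes $F(\gamma)$ a module of central charge $\dim\mathfrak h$, in which $1$ is
a highest weight vector of weight $\gamma\cdot\gamma/2$. It has a nondegenerate
symmetric contravariant form. If $\mathfrak h$ is positive definite, so is the
corresponding hermitean form.

\begin{lem}\label{free}
For $\kappa>1$ and $h\geq0$, the module $L(\kappa,h)$ is $I$-free with
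$I=\{2,3,\dots\}$.
\end{lem}
Proof: Let $v$ be the highest weight vector. The space $W=\bC[L_{-1}]v$ is
stable under the $L_n$ with $n\geq-1$, and equals $\bC v$ if $h=0$. We claim that
$L(\kappa,h)$ is induced from $W$. By PBW, it is enough to show that the vectors
\begin{equation}\label{pbw}
L_{-k}^{m_k}\cdots L_{-2}^{m_2}L_{-1}^{m_1}v
\qquad(\mbox{with $m_1=0$ if $h=0$})
\end{equation}
are linearly independent.

Suppose that $\kappa$ is an integer, such as 24. Take
$\mathfrak h=\bR^\kappa$ with orthonormal basis $e_i$, and
$\gamma=\sqrt{2h}\,e_1$. The highest weight submodule of $F(\gamma)$ generated
by $1$ has a positive definite form, so it is $L(\kappa,h)$. (This standard
embedding is also used in \cite[section 6]{LZ}.) By (\ref{fock}), the part of
$L_{-n}$ that raises polynomial degree the most is multiplication by
\[
q_1=\sqrt{2h}\,e_1(-1),\qquad
q_n=\frac12\sum_i\sum_{k=1}^{n-1}e_i(-k)e_i(k-n)\quad(n\geq2),
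\]
where we omit $q_1$ if $h=0$. So the top homogeneous part of (\ref{pbw}) is
$\prod q_n^{m_n}$. For $n\geq2$, the variable $e_2(1-n)$ occurs in $q_n$ and in
no earlier $q_j$. Hence the $q_n$ are algebraically independent, and the vectors
(\ref{pbw}) are linearly independent.

For nonintegral $\kappa$ we quote two standard facts. The Verma module is
irreducible for $\kappa>1$, $h>0$ \cite[Lecture 8]{KR}. For $h=0$, its quotient
by the submodule generated by $L_{-1}v$ is irreducible unless
$\kappa=1-6(p-q)^2/pq$ with coprime integers $p,q\geq2$ \cite{GK}, and so is
irreducible for $\kappa>1$. These two modules have the bases (\ref{pbw}). $\Box$

\section{Moonshine cohomology}

Let $O$ be a conformal QOA of central charge 2, with Virasoro field $L(z)$, and
let $M$ be an $O$-module. As in \cite[section 5.1]{LZ}, both have ghost number
zero. We need only know that both are graded $\Vir$-modules of central charge 2.
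On $M$ the $L_n$ are the modes of $L(z)$, and on $O$ they are the products
$L(z)\circ_{n+1}$. The complexes defining Moonshine cohomology are formed by
tensoring with the ghost system and with $V$, and the differential is the zero
mode of the BRST current. Identifying the fields of the ghost system and of $V$
with their states, we may write the definitions as
\begin{equation}\label{moon}
\MM^*(O)=H^*(V\otimes O),\qquad\MM^*(O,M)=H^*(V\otimes M).
\end{equation}

\subsection{Vanishing Theorem}

\begin{thm}[Lian--Zuckerman]\label{main}
The groups $\MM^p(O)$ and $\MM^p(O,M)$ are zero for $p<0$. If $O$, respectively
$M$, is locally bounded, they are also zero for $p>3$.
\end{thm}

\begin{thm}\label{general}
Let $P$ be unitarizable of central charge $\kappa>1$, and let $N$ be a module of
central charge $26-\kappa$. Then $H^p(P\otimes N)=0$ for $p<0$. If $N$ is
locally bounded, the same holds for $p>3$.
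\end{thm}
Proof: Cohomology commutes with direct sums, so let $P=L(\kappa,h)$. By Lemma
\ref{free}, $P\otimes N$ is $I$-free with $I=\{2,3,\dots\}$. The space $\gh_I$
is spanned by the ghost monomials containing no $b$, and these have ghost
number $\geq0$. Lemma \ref{homotopy} now gives the first assertion.

A cocycle involves only finitely many vectors of $N$, so for the second
assertion we may take $N$ bounded. Since $P$ has finite dimensional weight
spaces, with weights in $h+\bZ_{\geq0}$, we have
$(P\otimes N)^\#=P^\#\otimes N^\#\cong P\otimes N^\#$. For $p>3$, the first
assertion gives $H^{3-p}(P\otimes N^\#)=0$. Hence $H^p(P\otimes N)=0$ by Lemma
\ref{dual}. $\Box$

\medskip
\noindent Proof of Theorem \ref{main}: In Theorem \ref{general} take $P=V$,
$\kappa=24$, and $N=O$ or $M$, and use (\ref{moon}). Only the integral case of
Lemma \ref{free} is involved. $\Box$

\medskip
Theorem 5.3 of \cite{LZ} is the case of Theorem \ref{general} in which
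$\kappa<25$ and $L_0$ is diagonalizable on $N$.

\section{Moonshine cohomology and physical states}

Let $M$ have central charge 26, with $L_0$ diagonalizable and with real
eigenvalues. Its space of physical states is
\[
\PP(M)=Z/(Z\cap\Vir_-M),\qquad\mbox{where } Z=M[1]^{\Vir_+}.
\]
The cubic terms of (\ref{Q}) kill $c_1\one$ and $c_0c_1\one$. So for $v\in M$,
\begin{equation}\label{Qv}
\begin{aligned}
Q(c_1\one\otimes v)&=c_0c_1\one\otimes(L_0-1)v
+\sum_{n\geq1}c_{-n}c_1\one\otimes L_nv,\\
Q(c_0c_1\one\otimes v)&=\sum_{n\geq1}c_{-n}c_0c_1\one\otimes L_nv.
\end{aligned}
\end{equation}
Thus $\nu_1v=[c_1\one\otimes v]$ and $\nu_2v=[c_0c_1\one\otimes v]$ define maps
$\nu_i:Z\to H^i(M)$.

\subsection{Hyperbolic lattices}

Let $\Lambda$ be an even lattice of signature $(r-1,1)$, $2\leq r\leq26$. As a
$\Vir$-module, its vertex algebra is
$V_\Lambda=\bigoplus_{\alpha\in\Lambda}F(\alpha)$, with
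$\mathfrak h=\Lambda\otimes\bR$. The next theorem is derived in
\cite[section 6]{LZ} from the computation for the bosonic string in \cite{FGZ}.
We derive it from Lemmas \ref{dual} and \ref{homotopy}. The use of a null vector
goes back to Goddard and Thorn \cite{GT}.

\begin{thm}[Lian--Zuckerman]\label{lattice}
Let $P$ be unitarizable of central charge $26-r$, and put
$M=P\otimes V_\Lambda$. Then $\nu_i$ induces an isomorphism
$\PP(M)\to H^i(M)$ for $i=1,2$. Moreover
\[
H^0(M)=\one\otimes P[0],\qquad H^3(M)=c_{-1}c_0c_1\one\otimes P[0],
\]
where $P[0]$ is identified with $P[0]\otimes1\subset P\otimes F(0)$. All other
groups vanish.
\end{thm}
Proof: We treat each summand $L(26-r,h)\otimes F(\alpha)$ separately, and now
call it $M$. It is bounded with finite dimensional weight spaces, and a
symmetric contravariant form identifies it with $M^\#$. Since
$Qb_0+b_0Q=D+L_0$, the cohomology lies in weight zero and is finite dimensional.

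Suppose $\alpha\neq0$. Null vectors span $\mathfrak h$, so there are null
vectors $e,f$ with $e\cdot\alpha=e\cdot f=1$. Complete them to a basis by
vectors orthogonal to both. Define the {\it charge} of a monomial to be the
number of its factors $f(-k)$ minus the number of its factors $e(-k)$. For all
$k\neq0$, the operator $f(k)$ raises charge by one and $e(k)$ lowers it by one.
Since $e(0)=1$, formula (\ref{fock}) shows that $L_{-n}-f(-n)$ does not raise
charge, for $n\geq1$.

Let $W\subset M$ consist of the vectors involving no $f(-k)$. This is the common
kernel of the $e(k)$, $k\geq1$. It is stable under the $L_n$ with $n\geq0$,
because $[L_n,e(k)]=-k\,e(n+k)$. For $w\in W$ of definite charge and $n_j\geq1$,
\[
L_{-n_1}\cdots L_{-n_d}w=f(-n_1)\cdots f(-n_d)w+\mbox{terms of lower charge}.
\]
By triangularity in each weight space, $M$ is induced from $W$. So Lemma
\ref{homotopy} applies with $I=\{1,2,\dots\}$.

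Here $\gh_I$ is generated from $c_1\one$ by $c_0,c_{-1},\dots$. Thus $K^p=0$
for $p\leq0$, and $K^1=c_1\one\otimes W$. It follows that $H^p(M)=0$ for
$p\leq0$, and by Lemma \ref{dual} for $p\geq3$. By (\ref{Qv}), $\nu_1$ maps
$Z\cap W$ isomorphically onto $H^1(M)$. Also by (\ref{Qv}), a coboundary of
weight zero in $K^2$ has no $c_0c_1\one$ component, so $\nu_2$ is injective on
$Z\cap W$. Since $H^1(M)$ and $H^2(M)$ are dual, they have the same dimension,
and both $\nu_i$ are onto. Their pairing satisfies $(\nu_1u,\nu_2v)=(u,v)$.
Hence both $\nu_i$ have kernel $Z\cap Z^\perp$. Inside $M[1]$ we have
$Z=((\Vir_-M)[1])^\perp$, so this kernel is $Z\cap\Vir_-M$.

Suppose $\alpha=0$. Then $M$ has no negative weights, and $L_{-1}M[0]=0$.
By transposition $L_1M[1]=0$, so $\PP(M)=Z=M[1]$. The weight zero part of
$C^*(M)$ is
\[
\langle\one,\ c_0\one,\ c_{-1}c_1\one,\ c_{-1}c_0c_1\one\rangle\otimes M[0]
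\ \oplus\ \langle c_1\one,\ c_0c_1\one\rangle\otimes M[1].
\]
By (\ref{Q}), the only nonzero component of the differential is
$c_0\one\otimes v\mapsto-2c_{-1}c_1\one\otimes v$. This gives the stated
groups. $\Box$

\medskip
For $P=V$ and $r=2$ we have $P[0]=\bC$, and we recover the computation of
Moonshine cohomology in \cite[Theorem 6.2]{LZ}. For the unimodular lattice,
$\PP(M)$ is the underlying space of the Monster Lie algebra.

\subsection{Remarks}

1. {\it Local boundedness cannot be dropped.} The definition of positive energy
in \cite{LZ} asks only that $L_0$ be diagonalizable and that each vector be
killed by $L_n$ for $n\gg0$. Fix $k\geq4$. Let $N$ be the module of central
charge 2 induced from a line $\bC u$ with
\[
L_nu=0\quad(n\geq k),\qquad L_0u=\Big(1-\frac{k(k-1)}2\Big)u.
\]
It satisfies that definition, but $L_1^ju\neq0$ for all $j$. It is $I$-free on
$\bC u$ with $I=\{n:n>-k,\ n\neq0\}$, so Lemma \ref{homotopy} applies to
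$V\otimes N$. The monomial of least ghost number in $\gh_I$ is
\[
\omega=c_{1-k}\cdots c_{-2}c_{-1}c_1\one,
\]
of ghost number $k$ and weight $k(k-1)/2-1$. Let $v_0$ be the vacuum of $V$, and
put $z=\omega\otimes v_0\otimes u$. Then $(D+L_0)z=0$. For $n\neq0$, either
$c_n$ kills $\omega$ or $L_{-n}$ kills $v_0\otimes u$. In a cubic term of
(\ref{Q}), one of the $c$'s kills $\omega$ unless $m,n\geq k$, and in that case
$b_{m+n}$ does. So $Qz=0$. Since $z\in K^k$ and $K^{k-1}=0$, we conclude that
$H^k(V\otimes N)\neq0$.

Now $N$ is a $\bZ$-graded module over the universal Virasoro vertex algebra $O$
of central charge 2, and $\MM^k(O,N)\neq0$. The square-zero extension
$O\oplus N$ \cite[section 4.8]{LL} is a conformal vertex algebra, and
$\MM^k(O\oplus N)\neq0$ as well.

2. {\it No condition has been added on $P$ in Theorem \ref{general}.} In
\cite{LZ} a unitarizable module is a direct sum of positive energy modules with
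finite dimensional weight spaces and positive definite invariant forms. Let $P$
be one such summand, with $\kappa>0$, and fix $h$. For $n\gg0$ the operator
$L_n$ kills $P[h]$, so its adjoint $L_{-n}$ kills $P[h-n]$. But for
$v\in P[h-n]$,
\[
\|L_{-n}v\|^2\geq\Big(2n(h-n)+\frac{\kappa}{12}(n^3-n)\Big)\|v\|^2 .
\]
Hence $P[h-n]=0$ for $n\gg0$. Taking orthogonal complements, we see that $P$ is
unitarizable in the sense of section 2.

\end{document}
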